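\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bD{\mathbb D}
\newcommand\bK{\mathbb K}
\newcommand\bP{\mathbb P}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\ocK{\overline{\cK}}

\title{On the period map for lattice-quasipolarized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexeev and Engel describing the
moduli space of marked lattice-quasipolarized K3 surfaces. Perturbing the
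nef class in a fixed generic direction defines a section of the period map
over the whole period domain. These sections form an atlas of the moduli
space, with a gluing rule in which the nef class does not appear. All parts
of the theorem are read off from this atlas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A lattice polarization prescribes a hyperbolic sublattice $\Lambda$ in the
Picard group of a K3 surface, subject to a positivity condition. Its moduli
theory was developed by Dolgachev \cite{Dol96}. Alexeev and Engel
\cite{AE21, AE25} showed that his positivity condition is too weak for the
description of the period fibers in \cite[Thm.~3.1]{Dol96} to hold, and
required instead that one ``very irrational'' vector
$h\in\Lambda\otimes\R$ be big and nef. Their main theorem
\cite[Thm.~4.7]{AE25} says that the marked surfaces then have a fine moduli
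space, \'etale and generically one-to-one over the period domain
$\bD_\Lambda$, that the period fibers are torsors over finite Weyl groups,
and that this space is canonically independent of $h$. In this note we give
a simpler proof of the full statement (Theorem~\ref{main}).

The proof in \cite{AE25} treats one period at a time. It finds the surfaces
on which $h$ is nef by means of a hyperbolic reflection group, usually
infinite, using that a closed chamber is a fundamental domain and that
stabilizers are generated by reflections. The fibers must then be assembled
into a space, and the spaces for two choices of $h$ must be compared.

We replace these three steps by one construction. Fix a real vector $v$
orthogonal to no root of the K3 lattice. For $x\in\bD_\Lambda$, let $v_x$
be its $(1,1)$-part, and let
\[
 s_v(x)=\text{the marked K3 surface of period $x$ on which $h+tv_x$ is K\"ahler},
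\]
where $0<t\ll1$. The maps $s_v$ are charts, each defined on all of
$\bD_\Lambda$, and they cover the moduli space. Two of them, $s_v$ and
$s_w$, agree at $x$ unless a root orthogonal to $x$ and $\Lambda$ separates
$v$ from $w$. So the moduli space is an explicit union of copies of
$\bD_\Lambda$ (Definition~\ref{model}). No infinite reflection group
enters the argument, and different vectors $h$ never have to be compared.
The openness of the nef condition and the holomorphy of the canonical
isomorphisms, which are stated without separate argument in the proof in
\cite{AE25}, come with the charts.

Section~\ref{sec:kahler} states the classical theorems on unpolarized K3
surfaces that we use, and Section~\ref{sec:qpol} contains the proof. No
result of \cite{AE25} or \cite{Dol96} is assumed.
Remark~\ref{rem:inputs} compares the inputs of the two proofs.

Several ideas are borrowed. Describing marked K3 surfaces by periods and
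chambers goes back to Burns and Rapoport \cite{BR75}; for quasipolarizations
of rank one see Morrison \cite{Mor83}. Very irrational vectors, and the
matching of period fibers by chambers of a finite root system, are taken
from \cite{AE25}. Selecting a chamber at a point by a generic perturbation
is a standard device for hyperplane arrangements. Our contribution is to use
the same perturbation at all periods at once. In related work, Greb and
Schwald \cite{GS23} lift compact curves in the unpolarized period domain to
families of K3 surfaces, and Bragg, Brakkee and V\'arilly-Alvarado
\cite{BBV25} construct algebraic moduli stacks for ample lattice
polarizations.

All spaces below are complex analytic, and are not assumed to be separated.

\section{K\"ahler moduli}\label{sec:kahler}

The material of this section is classical; see \cite[Ch.~VIII]{BHPV04}, or
the summary in \cite[Sec.~2]{GHS13}.

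Let $L$ be the even unimodular lattice of signature $(3,19)$. A \emph{root}
is a vector $\beta\in L$ with $\beta^2=-2$, and
$r_\beta(v)=v+(v\cdot\beta)\beta$ is its reflection. The period domain is
\[
 \bD:=\bP\{x\in L_\C : x\cdot x=0,\ x\cdot\overline x>0\}.
\]
For $x\in\bD$, let $x^\perp\subset L_\R$ be the orthogonal complement of the
positive definite plane
$\langle\operatorname{Re}x,\operatorname{Im}x\rangle$. It has signature
$(1,19)$. We write $v_x$ for the orthogonal projection of $v\in L_\R$ to
$x^\perp$. It is continuous in $x$ and $v$, and
$\beta\cdot v_x=\beta\cdot v$ for $\beta\in x^\perp$.

\begin{definition}
A \emph{marked family} is a family $\pi\colon\cX\to S$ of smooth K3 surfaces
with an isometry $\mu\colon R^2\pi_*\Z\to\underline L$. Its \emph{period
map} $S\to\bD$ is given by the line subbundle
$\mu(\pi_*\Omega^2_{\cX/S})\subset L\otimes\cO_S$.
\end{definition}

\begin{theorem}[{\cite{BR75}, \cite[Sec.~10]{LP81}, \cite[Exp.~XIII]{Bea85}}]
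\label{fine}
Marked families have a fine moduli space $\cM$, and the period map
$P\colon\cM\to\bD$ is \'etale, i.e.\ a local biholomorphism.
\end{theorem}

For $m=(X,\mu)\in\cM$, let $\cK_m$ be the image under $\mu$ of the K\"ahler
cone of $X$. It is an open convex cone in $P(m)^\perp$, nonempty by
\cite{Siu83}. We denote its closure by $\ocK_m$. An isometry $g\in O(L)$
acts on $\cM$ by $(X,\mu)\mapsto(X,g\circ\mu)$, so that $P(gm)=gP(m)$ and
$\cK_{gm}=g\cK_m$.

\begin{definition}
A pair $(x,\kappa)\in\bD\times L_\R$ is \emph{positive} if
$\kappa\in x^\perp$ and $\kappa^2>0$. For such a pair, let $R(x,\kappa)$ be
the set of roots in $x^\perp\cap\kappa^\perp$. This space is negative
definite, so $R(x,\kappa)$ is finite. Let $\bK\subset\bD\times L_\R$ be the
set of positive pairs with $R(x,\kappa)=\emptyset$.
\end{definition}

We use the Torelli theorem and the surjectivity of the period map in their
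usual form for K\"ahler classes.

\begin{theorem}[\cite{BR75, LP81, Tod80, Loo81}]\label{torelli}
A pair $(x,\kappa)$ lies in $\bK$ if and only if $\kappa\in\cK_m$ for some
$m\in P^{-1}(x)$. This point $m=:\Pi(x,\kappa)$ is unique, and the map
$\Pi\colon\bK\to\cM$ is continuous.
\end{theorem}

Existence and uniqueness say that the refined period map
$(m,\kappa)\mapsto(P(m),\kappa)$ is bijective, see
\cite[Secs.~VIII.12, VIII.14]{BHPV04} or \cite[Thms.~2.5, 2.6]{GHS13}.
Continuity is the openness of the K\"ahler condition
\cite[Thm.~15]{KS60}, see \cite[Sec.~2.4]{GHS13}: if $s$ is a local section
of $P$ through $\Pi(x,\kappa)$, then $\kappa'\in\cK_{s(x')}$ for all
$(x',\kappa')\in\bK$ near $(x,\kappa)$, and so $\Pi(x',\kappa')=s(x')$.

The fibers of $P$ are discrete. Therefore
\begin{equation}\label{constant}
 \Pi\text{ is constant on every connected subset }\{x\}\times I\subset\bK.
\end{equation}

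We also need the standard local finiteness of walls.

\begin{lemma}\label{walls}
Let $(x,h)$ be a positive pair. Then $R(y,\kappa)\subset R(x,h)$ for all
positive pairs $(y,\kappa)$ close enough to $(x,h)$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(y_n,\kappa_n)\to(x,h)$ and roots
$\beta_n\in R(y_n,\kappa_n)\setminus R(x,h)$. No root occurs infinitely
often among the $\beta_n$, since in the limit it would be orthogonal to $x$
and $h$. So $\|\beta_n\|\to\infty$ for a Euclidean norm on $L_\R$. A limit
point of $\beta_n/\|\beta_n\|$ is then a nonzero isotropic vector in the
negative definite space $x^\perp\cap h^\perp$, a contradiction.
\end{proof}

\section{Quasipolarized moduli}\label{sec:qpol}

Fix a primitive sublattice $\Lambda\subset L$ of signature $(1,r-1)$, with
$1\le r\le20$. Let $\bD_\Lambda\subset\bD$ be the subspace defined by the
equations $x\cdot\lambda=0$, $\lambda\in\Lambda$. It is an open subset of a
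smooth quadric in $\bP(\Lambda^\perp\otimes\C)$, of dimension $20-r$. Let
$\Gamma\subset O(L)$ be the group of isometries fixing $\Lambda$ pointwise.
The next three definitions follow \cite[Sec.~4]{AE25}.

\begin{definition}
We call $h\in\Lambda_\R$ \emph{very irrational} if it lies in no proper
subspace of $\Lambda_\R$ defined over $\mathbb Q$. We always assume in
addition that $h^2>0$.
\end{definition}

\begin{definition}
A \emph{marked $(\Lambda,h)$-quasipolarized family} is a marked family
$(\pi\colon\cX\to S,\mu)$ with a homomorphism
$j\colon\Lambda\to\operatorname{Pic}_{\cX/S}(S)=H^0(S,R^1\pi_*\cO_\cX^*)$,
such that $\mu\circ c_1\circ j$ is the inclusion $\Lambda\subset L$ and
$j(h)$ lies in the closure of the K\"ahler cone of every fiber. Let
$\underline{\cM}_{\Lambda,h}$ be the functor of isomorphism classes of such
families.
\end{definition}

\begin{definition}
For $x\in\bD_\Lambda$, let $R_x$ be the set of roots in
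$x^\perp\cap\Lambda^\perp$, and let
$W_x(\Lambda^\perp):=\langle r_\beta:\beta\in R_x\rangle\subset\Gamma$.
\end{definition}

For $\beta\in L$, the subspace $\Lambda_\R\cap\beta^\perp$ is defined over
$\mathbb Q$. If it contains a very irrational $h$, then
$\beta\in\Lambda^\perp$. Thus
\begin{equation}\label{irrational}
 R(x,h)=R_x\qquad\text{for all }x\in\bD_\Lambda .
\end{equation}
In particular $R_x$ is a finite root system, possibly empty, and
$W_x(\Lambda^\perp)$ is its finite Weyl group. By Lemma~\ref{walls}, we have
$R_y\subset R_x$ for all $y\in\bD_\Lambda$ near $x$.

Let $V\subset L_\R$ be the set of vectors orthogonal to no root of $L$. It
is the complement of countably many hyperplanes, so it is dense. Hence the
sets
\[
 R_x^+(v):=\{\beta\in R_x:\beta\cdot v>0\},\qquad v\in V,
\]
are exactly the systems of positive roots of $R_x$. The Weyl group of a
finite root system permutes these simply transitively
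\cite[Secs.~10.1, 10.3]{Hum72}.

\begin{definition}\label{model}
Let $\cM_\Lambda$ be the space glued from copies $\bD_\Lambda\times\{v\}$ of
the period domain, one for each $v\in V$, by the rule
\[
 (x,v)\sim(x,w)\iff R_x^+(v)=R_x^+(w).
\]
\end{definition}

The gluing is along open subsets, because $R_y\subset R_x$ for $y$ near $x$.
The vector $h$ does not appear in this definition.

\begin{theorem}\label{main}
Let $h\in\Lambda_\R$ be very irrational, with $h^2>0$.
\begin{enumerate}
\item The functor $\underline{\cM}_{\Lambda,h}$ has a fine moduli space
$\cM_{\Lambda,h}$, with a universal family. This space is smooth of
dimension $20-r$, and in general not separated. Its period map
$P_h\colon\cM_{\Lambda,h}\to\bD_\Lambda$ is \'etale and generically
one-to-one.
\item The finite group $W_x(\Lambda^\perp)$, acting by change of marking,
makes $P_h^{-1}(x)$ a torsor, for every $x\in\bD_\Lambda$.
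\item There is a canonical isomorphism $\cM_\Lambda\to\cM_{\Lambda,h}$ over
$\bD_\Lambda$. In particular, the spaces $\cM_{\Lambda,h}$ for all very
irrational $h$ are canonically isomorphic.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~4.7]{AE25}, with the space $\cM_\Lambda$ made explicit.
Corollary~\ref{separated} says exactly when it fails to be separated.

\begin{proof}
The space $\cN:=\cM\times_\bD\bD_\Lambda$ is \'etale over $\bD_\Lambda$,
hence smooth of dimension $20-r$. Consider its subset
\[
 \cM_{\Lambda,h}:=\{m\in\cN: h\in\ocK_m\}.
\]

\emph{The charts.} Fix $v\in V$ and $x_0\in\bD_\Lambda$. By
Lemma~\ref{walls} there are a neighborhood $U\subset\bD_\Lambda$ of $x_0$
and an $\epsilon>0$ such that, for $x\in U$ and $0<t<\epsilon$, the pair
$(x,h+tv_x)$ is positive and $R(x,h+tv_x)\subset R(x_0,h)$. A root in
$R(x,h+tv_x)$ would then be orthogonal to $x$, $h$ and $v_x$, hence to $v$,
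which is impossible. So the pair lies in $\bK$, and we may set
\[
 s_v(x):=\Pi(x,h+tv_x),\qquad 0<t\ll1.
\]
This is independent of $t\in(0,\epsilon)$ by \eqref{constant}, and
continuous on $U$. Thus $s_v\colon\bD_\Lambda\to\cN$ is a continuous section
of an \'etale map, and so a holomorphic open embedding.

\emph{Their union.} Letting $t\to0$ shows that
$s_v(x)\in\cM_{\Lambda,h}$. Conversely, let $m\in\cM_{\Lambda,h}$ have
period $x$. Since $V$ is dense, there is a $v\in V$ with $v_x\in\cK_m$. As
$\cK_m$ is an open convex cone with $h$ in its closure, $h+tv_x\in\cK_m$ for
all $t>0$. Hence $m=s_v(x)$. So $\cM_{\Lambda,h}$ is the union of the images
of the $s_v$, and is open in $\cN$.

\emph{Their overlaps.} Fix $x\in\bD_\Lambda$ and $v,w\in V$. For small
$t>0$, let $I$ be the segment from $h+tv_x$ to $h+tw_x$. We claim that
\[
 s_v(x)=s_w(x)\iff\{x\}\times I\subset\bK\iff R_x^+(v)=R_x^+(w).
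\]
The first equivalence follows from the convexity of the K\"ahler cone in one
direction, and from \eqref{constant} in the other. For the second, $I$ is
close to $h$, so for $\kappa\in I$ the pair $(x,\kappa)$ is positive, and
$R(x,\kappa)\subset R_x$ by Lemma~\ref{walls} and \eqref{irrational}. A root
$\beta\in R_x$ takes the nonzero values $t\,\beta\cdot v$ and
$t\,\beta\cdot w$ at the ends of $I$. It has no zero on $I$ exactly when
these have the same sign. This proves the claim.

Therefore $(x,v)\mapsto s_v(x)$ is an isomorphism
$\cM_\Lambda\to\cM_{\Lambda,h}$ over $\bD_\Lambda$, which is (3).

\emph{The fibers.} For $g\in\Gamma$, the definition of $s_v$ gives
\begin{equation}\label{equivariant}
 g\,s_v(x)=s_{gv}(gx).
\end{equation}
The group $W_x(\Lambda^\perp)$ fixes $x$, so $s_v(x)\mapsto R_x^+(v)$ is an
equivariant bijection from $P_h^{-1}(x)$ to the systems of positive roots of
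$R_x$. This is (2). In particular $P_h$ is bijective over
$\bD_\Lambda^\circ:=\{x:R_x=\emptyset\}$. Near any $x$, the complement of
this set is the union of the finitely many loci
$\bD_\Lambda\cap\beta^\perp$, $\beta\in R_x$. Each is open in the smooth
quadric of the lattice $\Lambda^\perp\cap\beta^\perp$, so has dimension
$19-r$. Thus $\bD_\Lambda^\circ$ is open and dense.

\emph{The functor.} Let $\pi\colon\cX\to S$ be a marked family, with $S$ not
necessarily reduced. Then $R^1\pi_*\cO_\cX=0$, and $R^2\pi_*\cO_\cX$ is dual
to $\pi_*\Omega^2_{\cX/S}$. The exponential sequence therefore identifies
$R^1\pi_*\cO^*_\cX$ with the sheaf of classes in $R^2\pi_*\Z$ that pair to
zero with $\pi_*\Omega^2_{\cX/S}$. So $\mu^{-1}|_\Lambda$ lifts to a
homomorphism $j$ if and only if the classifying map $S\to\cM$ factors
through $\cN$, and $j$ is then unique. The condition on $j(h)$ says that
this map lands in the open subset $\cM_{\Lambda,h}$. Hence
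$\cM_{\Lambda,h}$, with the restriction of the universal family over $\cM$,
represents $\underline{\cM}_{\Lambda,h}$. This completes (1).
\end{proof}

\begin{corollary}\label{separated}
The space $\cM_{\Lambda,h}$ is separated if and only if $\Lambda^\perp$
contains no root.
\end{corollary}

\begin{proof}
If there is no root, then $\cM_\Lambda=\bD_\Lambda$. If
$\beta\in\Lambda^\perp$ is a root, then $\Lambda^\perp\cap\beta^\perp$ has
signature $(2,19-r)$, so $\beta\in R_x$ for some $x$. The continuous maps
$s_v$ and $s_{-v}$ differ at $x$ and agree on the dense set
$\bD_\Lambda^\circ$, so their target is not Hausdorff.
\end{proof}

\begin{corollary}[{cf.~\cite[Thm.~4.22]{AE25}}]
The quotient stack $[\cM_{\Lambda,h}:\Gamma]$ is canonically independent of
$h$, and $\cM_{\Lambda,h}/\Gamma\to\bD_\Lambda/\Gamma$ is bijective.
\end{corollary}

\begin{proof}
By \eqref{equivariant}, the action of $\Gamma$ corresponds to the action
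$(x,v)\mapsto(gx,gv)$ on $\cM_\Lambda$, which does not involve $h$. The
subgroup $W_x(\Lambda^\perp)\subset\Gamma$ is transitive on the nonempty
fiber over $x$.
\end{proof}

\begin{remark}
Our isomorphisms $\cM_{\Lambda,h_1}\to\cM_{\Lambda,h_2}$ coincide with those
of \cite{AE25}. By Riemann--Roch, a root in the Picard group is effective
exactly when it is positive on a K\"ahler class. So the effective roots of
$R_x$ on the surface $s_v(x)$ form the set $R_x^+(v)$. Two points therefore
correspond when they have the same period and the same effective roots in
$\Lambda^\perp$, and this is the rule used there. The universal family does
depend on $h$, through its small cone \cite[Prop.~4.18]{AE25}. We do not
revisit small cones, or the moduli of ADE surfaces in
\cite[Sec.~5]{AE25}.
\end{remark}

\begin{remark}\label{rem:inputs}
Existence and uniqueness in Theorem~\ref{torelli} assume nothing beyond the
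classical facts recalled in \cite[Sec.~3]{AE25}. Uniqueness is the Torelli
theorem. For existence, one can take any marked surface of period $x$ and
move its K\"ahler cone to the open chamber containing $\kappa$, by
reflections and a sign. The continuity of $\Pi$ adds the stability theorem
of Kodaira and Spencer. None of this involves $\Lambda$ or the boundary of
the K\"ahler cone, where $h$ lies whenever $R_x\neq\emptyset$. The passage
to the boundary is made in \cite{AE25} by the theory of hyperbolic
reflection groups. Here it takes only convexity and Lemma~\ref{walls}.
\end{remark}

\begin{remark}
The construction gives two further facts. First, pulling back the universal
family by a suitable $s_v$ puts any marked $(\Lambda,h)$-quasipolarized K3
surface in a family over all of $\bD_\Lambda$ whose period map is the
identity. Second, very irrationality was used only through
\eqref{irrational}. For any $h\in\Lambda_\R$ with $h^2>0$, the same charts,
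glued with $R(x,h)$ in place of $R_x$, represent
$\underline{\cM}_{\Lambda,h}$. The fiber over $x$ is then a torsor over the
Weyl group of $R(x,h)$, since this group fixes both $x$ and $h$.
\end{remark}

\end{document}
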